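\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf On Luzin's problem and the representation of measurable functions by Vilenkin series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Luzin's problem on the convergence of orthogonal series to $+\infty$ is solved for Vilenkin systems. It is proved that a series whose partial sums tend to infinity in the direction of the positive real axis on a set of positive measure exists if and only if the generating sequence is unbounded. In that case every measurable function, finite or not, is the sum of an almost everywhere convergent Vilenkin series. It is also shown that in no Vilenkin system can the real parts of the partial sums tend to $+\infty$ on a set of positive measure while the imaginary parts remain bounded, and a sharp integral test for the growth of the imaginary parts is found.

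Bibliography: 22 titles.

Keywords: Vilenkin system, Luzin's problem, convergence to infinity, representation of measurable functions, Men'shov's theorem

\section{Introduction}\label{s1}

The representation of functions by series is among the oldest subjects in the metric theory of functions. In 1915 N.N.~Luzin \cite{Luzin} asked whether every measurable function, possibly infinite on a set of positive measure, can be represented by a trigonometric series. In particular, can a trigonometric series converge to $+\infty$ on a set of positive measure?

D.E.~Men'shov \cite{Men41} proved that every finite measurable function is the sum of an almost everywhere convergent trigonometric series. He later showed \cite{Men50} that infinite values may be admitted if convergence in measure is used instead; for general systems, see the work of K.S.~Kazarian and D.~Waterman \cite{KW}. The question of pointwise convergence to $+\infty$ was answered only in 1988, by S.V.~Konyagin.

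\smallskip
Theorem A (\cite{Kon}). If $S_N$ are the partial sums of a real trigonometric series, then the set where $\liminf S_N>-\infty$ and $\limsup S_N=+\infty$ has measure zero.
\smallskip

Luzin's problem has also been studied for other classical systems. For the Haar and Walsh systems it was solved by A.A.~Talalyan and F.G.~Arutyunyan, and other proofs were given by R.F.~Gundy \cite{Gundy} and V.A.~Skvortsov \cite{Skv}.

\smallskip
Theorem B (\cite{TA}). A Haar or Walsh series cannot converge to $+\infty$ on a set of positive measure.
\smallskip

The answer is also negative for the Franklin system (G.G.~Gevorkyan \cite{Gev}) and for orthonormal spline systems (G.G.~Gevorkyan, K.A.~Keryan and M.P.~Poghosyan \cite{GKP}). The positive results known to us are of a different kind. R.I.~Ovsepyan and A.A.~Talalyan \cite{OT,Ovs} constructed special uniformly bounded orthonormal systems in which convergence to $+\infty$ occurs. N.B.~Pogosyan \cite{Pog} showed that it can be achieved in any complete orthonormal system after a suitable rearrangement.

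Here we deal with the Vilenkin systems \cite{Vil,AVDR} in their standard enumeration. Such a system is determined by a generating sequence $(p_k)$ of integers $p_k\ge2$, and $p_k\equiv2$ gives the Walsh system. The partial sums with indices $m_k=p_0\cdots p_{k-1}$ form a martingale. If $(p_k)$ is bounded, this martingale is regular, and the convergence theorem for regular martingales (Y.S.~Chow \cite{Chow}; see also \cite{Gundy}) yields the following statement.

\smallskip
Theorem C. Let $\sup p_k<\infty$. Then, for any Vilenkin series, $\Re S_{m_k}$ has a finite limit almost everywhere on the set where $\inf_k\Re S_{m_k}>-\infty$.
\smallskip

For unbounded $(p_k)$ Theorem C is false. Indeed, choose $k_1<k_2<\dots$ with $\sum 1/p_{k_s}<\infty$, and take martingale differences equal to $1$ with probability $1-1/p_{k_s}$ and to $1-p_{k_s}$ otherwise. Thus everything depends on the partial sums with indices between $m_k$ and $m_{k+1}$. These are discrete trigonometric sums of unbounded length, to which neither Theorem A nor Theorem C applies. As far as we know, Luzin's problem has remained open for every unbounded generating sequence.

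Since Vilenkin functions are complex-valued, the problem can be read in two ways. The first is the usual convergence to the point at infinity of the positive real axis:
\begin{equation}\label{eq:plus}
\Re S_N\to+\infty,\qquad \Im S_N=o(\Re S_N).
\end{equation}
This is what $S_N\to+\infty$ means below. The second requires that $\Re S_N\to+\infty$ and $\Im S_N\to0$; such a convention is used, for convergence in measure, by G.~Kozma and A.~Olevskii \cite{KO}. We solve the problem in both forms for all Vilenkin systems, and the answers are different.

Theorem \ref{th1} shows that for every unbounded $(p_k)$ there is a series converging to $+\infty$ almost everywhere. Moreover, every measurable function with finite or infinite values is the sum of an almost everywhere convergent series whose coefficients lie in $\ell^q$ for all $q>2$. Thus the representation asked for by Luzin, which is impossible for the trigonometric and Walsh systems, holds for a Vilenkin system exactly when $(p_k)$ is unbounded (Corollary \ref{cor1}). The new part of Theorem \ref{th1} concerns infinite values. For finite functions, theorems of Men'shov type are known for wide classes of systems (see, e.g., \cite{Aru}).

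In the second form the answer is negative for every Vilenkin system (Corollary \ref{cor2}). More precisely, let $\varphi\ge1$ be a nondecreasing function on $[0,\infty)$, and consider the condition
\begin{equation}\label{eq:phi}
\max_{m_k\le N\le m_{k+1}}|\Im S_N|=O\bigl(\varphi(|\Re S_{m_k}|)\bigr),\qquad k\to\infty,
\end{equation}
where the constant may depend on the point. By Theorems \ref{th2} and \ref{th3}, for unbounded $(p_k)$ a series satisfying $\Re S_N\to+\infty$ and \eqref{eq:phi} on a set of positive measure exists if and only if $\int_0^\infty dt/\varphi(t)<\infty$.

The positive results rest on the following observation. Near the end of a long block $[m_k,m_{k+1})$ the Vilenkin enumeration runs through the frequencies $\dots,-3,-2,-1$ of the group $\mathbb{Z}_{p_k}$, that is, from high frequencies to low ones. The partial sums there are therefore \emph{tails} of a trigonometric polynomial. Tails, unlike initial sums, can be kept in a narrow sector on most of the circle while the polynomial itself is large there (Lemma \ref{lem3}).

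The paper is arranged as follows. Definitions and lemmas are collected in \S~\ref{s2}. The representation theorem is proved in Section \ref{s31}, the restriction on the imaginary parts in Section \ref{s32}, and its sharpness in Section \ref{s33}.

Several known ideas are used. Finite values are treated by Men'shov's scheme \cite{Men41}. Lemma \ref{lem6} adapts Y.~Katznelson's construction \cite{Katz} of series with positive partial sums. In Lemma \ref{lem7} we compare partial sums at nearby points, as in the Plessner--Marcinkiewicz--Zygmund theory of conjugate series, and use the sawtooth domains of Luzin and Privalov; for both, see \cite[Ch.~XIV]{Zyg}. The martingale approach to Luzin's problem is due to R.F.~Gundy \cite{Gundy}.

\section{Notation, definitions, and auxiliary results}\label{s2}

\subsection{Notation}

Let $\T:=\mathbb{R}/\mathbb{Z}$ and $e(t):=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to the nearest integer.

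The Lebesgue measure of a subset $X$ of $\T$ or $\mathbb{R}$ is $|X|$, the indicator of a set $X$ is $\mathbf{1}_X$, and the cardinality of a finite set $J$ is $\#J$.

For an arc $I\subset\T$, the concentric arc of length $a|I|$ is denoted by $aI$.

For a trigonometric or Vilenkin polynomial $P$, we let $\|\widehat P\|_q$ be the $\ell^q$-norm of its sequence of coefficients. The \emph{spectrum} of $P$ is the set of indices of its nonzero coefficients.

The letters $C,C_0,C_1$ stand for positive absolute constants, and $C$ may change from line to line.

\subsection{Main definitions}

\subsubsection{}
Fix integers $p_k\ge2$, $k\ge0$, and put $m_0:=1$, $m_{k+1}:=p_km_k$. The \emph{Vilenkin group} $\G:=\prod_{k\ge0}\mathbb{Z}_{p_k}$ consists of the sequences $g=(g_k)$, $g_k\in\{0,\dots,p_k-1\}$, and $\mu$ is its normalized Haar measure. A \emph{cell of rank $k$} is obtained by fixing $g_0,\dots,g_{k-1}$; its measure is $1/m_k$.

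The \emph{Vilenkin functions} are
\[
V_n:=\prod_{k\ge0}r_k^{n_k},\qquad r_k(g):=e(g_k/p_k),\qquad n=\sum_{k\ge0}n_km_k,\quad 0\le n_k<p_k.
\]
The polynomials with spectrum in $[0,m_k)$ are exactly the functions that are constant on the cells of rank $k$. Let $D_n:=\sum_{j<n}V_j$. If $\Delta$ is a cell of rank $k$ and $y\in\Delta$, then
\begin{equation}\label{eq:ind}
\mathbf{1}_\Delta(g)=m_k^{-1}D_{m_k}(g-y);\qquad |D_n(g-y)|\le m_k\quad\text{for all $n$ if }g\notin\Delta.
\end{equation}
The inequality follows from the equality, since $V_{jm_k+n}=V_{jm_k}V_n$ for $n<m_k$, so that complete groups of $m_k$ terms contribute zero.

\subsubsection{}
A \emph{Vilenkin series} and its partial sums are
\begin{equation}\label{eq:series}
\sum_{n=0}^\infty c_nV_n,\quad c_n\in\mathbb{C};\qquad S_N:=\sum_{n<N}c_nV_n.
\end{equation}
The partial sums of a polynomial $W$ are written $S_NW$. On each cell $\Delta$ of rank $k$ we have
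\begin{equation}\label{eq:cell}
S_{jm_k}(g)=\sum_{l<j}a_l\,e(lg_k/p_k),\qquad j=1,\dots,p_k,
\end{equation}
where the numbers $a_l$ depend only on $\Delta$, and $a_0$ is the value of $S_{m_k}$ on $\Delta$.

\subsubsection{}
Let $\overline{\mathbb{C}}$ be the plane completed by the points $\zeta\cdot\infty$, $|\zeta|=1$. Here $z_N\to\zeta\cdot\infty$ means that $|z_N|\to\infty$ and $z_N/|z_N|\to\zeta$. The space $\overline{\mathbb{C}}$ is homeomorphic to a closed disc and contains $[-\infty,+\infty]$, and convergence to $+\infty$ in it is \eqref{eq:plus}.

For $0<\alpha\le1$ consider the open sector
\[
\Gamma_\alpha:=\{z\in\mathbb{C}\colon|\Im z|<\alpha\Re z\}.
\]
It is closed under addition, its points satisfy $\Re z\ge|z|/2$, and
\begin{equation}\label{eq:sector}
a>0,\quad|z|<\alpha a/2\quad\Longrightarrow\quad a+z\in\Gamma_\alpha.
\end{equation}

\subsubsection{}\label{ss:rev}
An \emph{analytic polynomial} and its \emph{tails} are
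\[
P(t)=\sum_{l=1}^Lb_l\,e(lt),\qquad R_nP(t):=\sum_{l\ge n}b_l\,e(lt),\quad n\ge1.
\]
In particular, $R_1P=P$, and $R_nP=0$ for $n>L$.

Let $p_k>L$, and let $u$ be a Vilenkin polynomial with spectrum in $[0,m_k)$. Put $t_k(g):=-g_k/p_k\in\T$ and
\begin{equation}\label{eq:W}
W:=u\cdot P(t_k)=\sum_{l=1}^Lb_l\,u\,r_k^{p_k-l}.
\end{equation}
The spectrum of $u\,r_k^{p_k-l}$ lies in $[(p_k-l)m_k,(p_k-l+1)m_k)$. These intervals are disjoint, lie in $[m_k,m_{k+1})$, and occur in the order $l=L,L-1,\dots,1$. Hence $\|\widehat W\|_q=\|\widehat u\|_q\|\widehat P\|_q$, and for every $N$ there is an $n\ge1$ such that
\begin{equation}\label{eq:rev}
|S_NW-u\cdot R_nP(t_k)|\le\|\widehat P\|_\infty\|\widehat u\|_1\quad\text{on }\G.
\end{equation}
For $u\equiv1$ we simply have $S_NW=R_nP(t_k)$.

An open set $\Omega\subset\T$ with $|\Omega|>1-\eps$ contains a finite union of arcs of measure greater than $1-\eps$. Therefore
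\begin{equation}\label{eq:equi}
\mu\{g\colon t_k(g)\in\Omega\}>1-\eps\quad\text{whenever $p_k$ is sufficiently large}.
\end{equation}

\subsection{Auxiliary statements}

The first three lemmas produce an analytic polynomial whose tails stay in a slightly shifted narrow sector on most of the circle.

\begin{lemma}\label{lem1}
Let $U\subset\T$ be open and nonempty, $A\ge1$ and $0<\sigma<1$. There are closed arcs $I_1,\dots,I_s$ of length less than $\sigma/A$ such that
\[
\sum_{j=1}^s|I_j|\ge\frac{|U|}2,\qquad AI_j\subset U\setminus(I_1\cup\dots\cup I_{j-1}),\quad j=1,\dots,s.
\]
\end{lemma}

\begin{proof}
Suppose that the arcs chosen so far have total length less than $|U|/2$. The rest of $U$ is open and has measure greater than $|U|/2$. It therefore contains finitely many disjoint closed arcs, each shorter than $\sigma$, of total length at least $|U|/4$. Shrink each of them by the factor $A$ about its centre and append the resulting arcs to the list. The required inclusions hold, and the total length has grown by at least $|U|/(4A)$. So the process ends after finitely many rounds.
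\end{proof}

It is essential in the next lemma that $\kappa$ depends on $\alpha$ alone.

\begin{lemma}\label{lem2}
For each $\alpha\in(0,1]$ there is $\kappa>0$ with the following property. Let $K\ne\T$ be a compact, possibly empty, subset of $\T$, and let $B>0$, $\eps>0$, $q>2$, $L\ge1$. Then there are an analytic polynomial $Q$ with spectrum in $(L,\infty)$ and measurable sets $K'\subset K$, $H\subset\T\setminus K$ such that
\[
\|\widehat Q\|_q<\eps,\qquad|K'|+|H|\ge|K|+\kappa(1-|K|),
\]
and, for all $n\ge1$,
\begin{gather}
|R_nQ(t)|<\eps,\qquad t\in K',\label{eq:2a}\\
\eps+R_nQ(t)\in\Gamma_\alpha,\quad Q(t)-B\in\Gamma_\alpha,\qquad t\in H.\label{eq:2b}
\end{gather}
\end{lemma}

\begin{proof}
Put
\[
\beta:=\frac\alpha{100},\quad\delta:=\frac{\alpha\beta^2}{64},\quad\kappa:=\frac{\beta^2\delta}{16},\quad\rho:=5B,\quad U:=\T\setminus K.
\]
Choose $A\ge1$ and $\sigma\in(0,1)$ so that
\begin{equation}\label{eq:par}
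A^{-1/2}\le\kappa,\qquad2\rho A^{-1/2}<\alpha\eps/2,\qquad\rho^q\sigma^{q-2}<\eps^q.
\end{equation}
Take the arcs $I_j=[x_j-h_j,x_j+h_j]$ from Lemma \ref{lem1}; they are pairwise disjoint. Choose integers $n_j$ with $1/(\delta h_j)\le n_j\le2/(\delta h_j)$. Then choose integers $N_j$ so that the segments $[N_j-n_j,N_j+n_j]$ lie in $(L,\infty)$, are disjoint, and move to the right as $j$ grows. Define $Q:=\rho\sum_{j=1}^s\psi_j$, where $\psi_j$ is a modulated Fej\'er kernel:
\[
\psi_j(x_j+\tau):=\sum_{|l|<n_j}\frac1{n_j}\Bigl(1-\frac{|l|}{n_j}\Bigr)e\bigl((N_j+l)\tau\bigr)=e(N_j\tau)\Bigl(\frac{\sin\pi n_j\tau}{n_j\sin\pi\tau}\Bigr)^2.
\]
The weights in this sum are positive, do not exceed $1/n_j$, and add up to $1$. Hence
\[
\|\widehat Q\|_q^q\le\rho^q\sum_jn_j^{1-q}\le\rho^q\sum_jh_j^{q-1}\le\rho^q\sigma^{q-2}<\eps^q.
\]

The sequence of weights in any tail of $\psi_j$ is unimodal. It is therefore a positive combination of indicators of intervals, with coefficients whose sum is at most $1/n_j$. A sum of consecutive exponentials $e(l\tau)$ has modulus at most $1/(2\|\tau\|)$. Thus
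\begin{equation}\label{eq:psi}
|R_n\psi_j(t)|\le\frac{\delta h_j}{\|t-x_j\|},\qquad|\psi_j(t)|\le\Bigl(\frac{\delta h_j}{\|t-x_j\|}\Bigr)^2.
\end{equation}
For $a\in\{1,A\}$ let $\Sigma_a:=\sum_j|\psi_j|\mathbf{1}_{\T\setminus aI_j}$. By \eqref{eq:psi},
\[
\int_\T\Sigma_a\,dt\le\sum_j\frac{2\delta^2h_j}a\le\frac{\delta^2|U|}a.
\]
Consequently the sets $X:=\{\Sigma_1>\alpha/8\}$ and $Y:=\{\Sigma_A>A^{-1/2}\}$ satisfy $|X|\le2\kappa|U|$ and $|Y|\le\kappa|U|$.

Next, let
\[
H_j:=\{x_j+\tau\colon|\tau|\le\beta/n_j,\ \|N_j\tau\|\le\beta\}\subset I_j.
\]
In any segment $[0,y]$ the numbers with fractional part at most $\beta$ have measure at least $\beta y$. So $|H_j|\ge2\beta^2/n_j\ge\beta^2\delta|I_j|/2$, and $\sum_j|H_j|\ge4\kappa|U|$. For $t=x_j+\tau\in H_j$ and $|l|<n_j$ we have $|e((N_j+l)\tau)-1|\le4\pi\beta<\alpha/7$. Hence
\begin{equation}\label{eq:lucky}
|\psi_j(t)-1|<\alpha/7,\quad\text{and every term of $\psi_j(t)$ lies in $\Gamma_\alpha$},\qquad t\in H_j.
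\end{equation}
Put $K':=K\setminus Y$ and $H:=\bigcup_jH_j\setminus(X\cup Y)$. Then $|K'|+|H|\ge|K|+\kappa|U|$.

It remains to check \eqref{eq:2a} and \eqref{eq:2b}. For each $n$ there is $\nu\in\{1,\dots,s\}$ such that
\[
R_nQ=\rho R_n\psi_\nu+\rho\sum_{j>\nu}\psi_j.
\]
If $t\notin Y$ and $t\notin AI_j$ for all $j\ge\nu$, then \eqref{eq:psi} and \eqref{eq:par} give
\begin{equation}\label{eq:small}
|R_nQ(t)|\le\rho(\delta/A+A^{-1/2})<\alpha\eps/2.
\end{equation}
All the arcs $AI_j$ lie in $U$, so this proves \eqref{eq:2a}.

Let $t\in H\cap H_{j_0}$. Then $t\notin I_j$ for $j\ne j_0$, and $t\notin AI_j$ for $j>j_0$. There are three cases.

1) $\nu>j_0$. Then $\eps+R_nQ(t)\in\Gamma_\alpha$ by \eqref{eq:small} and \eqref{eq:sector}.

2) $\nu=j_0$. In the same way $\eps+\rho\sum_{j>j_0}\psi_j(t)\in\Gamma_\alpha$. By \eqref{eq:lucky}, adding $\rho R_n\psi_{j_0}(t)$ leaves the sum in $\Gamma_\alpha$.

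3) $\nu<j_0$. Then
\[
|R_nQ(t)-\rho|\le\rho\bigl(|\psi_{j_0}(t)-1|+\Sigma_1(t)+\delta\bigr)<\rho\alpha\Bigl(\frac17+\frac18+\frac18\Bigr)<2\alpha B.
\]
By \eqref{eq:sector} with $a=4B$ we get $R_nQ(t)-B\in\Gamma_\alpha$, and hence $\eps+R_nQ(t)\in\Gamma_\alpha$.

The estimate in case 3) holds for $Q(t)$ itself, whatever $j_0$ is. This gives the second inclusion in \eqref{eq:2b} and proves the lemma.
\end{proof}

\begin{lemma}\label{lem3}
Let $\alpha\in(0,1]$, $\eta>0$ and $q>2$. There is an analytic polynomial $P$ with $\|\widehat P\|_q<\eta$ for which the open set
\[
\Omega(P):=\{t\in\T\colon P(t)-1\in\Gamma_\alpha,\ \ \eta+R_nP(t)\in\Gamma_\alpha\text{ for all }n\ge1\}
\]
has measure greater than $1-\eta$.
\end{lemma}

\begin{proof}
Let $\omega$ be the supremum of $|\Omega(P)|$ over all analytic polynomials with $\|\widehat P\|_q<\eta$, including $P=0$. We show that $\omega=1$.

Take such a polynomial, of degree at most $L$ with $L\ge1$, and a compact set $K\subset\Omega(P)$, $K\ne\T$. Only finitely many distinct inclusions define $\Omega(P)$. So there is $\eps\in(0,\eta-\|\widehat P\|_q)$ such that, for $t\in K$, all of them remain true when numbers of modulus less than $\eps$ are added to their left-hand sides. By \eqref{eq:sector} there is $B>1$ such that $B-1+R_nP(t)\in\Gamma_\alpha$ for all $t$ and $n$.

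Apply Lemma \ref{lem2} and put $P_1:=P+Q$. Then $\|\widehat P_1\|_q<\eta$, and $K'\subset\Omega(P_1)$ by \eqref{eq:2a}. Let $t\in H$. For $n>L$ we have $\eta+R_nP_1(t)=\eta+R_nQ(t)\in\Gamma_\alpha$. For $1\le n\le L$,
\[
R_nP_1(t)-1=\bigl(Q(t)-B\bigr)+\bigl(B-1+R_nP(t)\bigr)\in\Gamma_\alpha.
\]
Hence $H\subset\Omega(P_1)$, and $\omega\ge|K|+\kappa(1-|K|)$. Since $|K|$ can be taken arbitrarily close to $\omega$, we obtain $\omega\ge\omega+\kappa(1-\omega)$, that is, $\omega=1$.
\end{proof}

The next two lemmas supply the blocks of the representing series: the first for infinite values, the second for finite ones.

\begin{lemma}\label{lem4}
Let $\sup p_k=\infty$, let $u$ be a Vilenkin polynomial with $|u|\le1$, and let $\eta\in(0,1)$, $q>2$, $M\ge1$. There are a Vilenkin polynomial $W$ with spectrum in $[M,\infty)$ and a set $E\subset\G$ such that $\|\widehat W\|_q<\eta$, $\mu(E)>1-\eta$, and for all $g\in E$ and all $N$
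\[
W(g)=u(g)w,\qquad|S_NW(g)-u(g)w_N|<\eta
\]
with some $w\in1+\Gamma_\eta$ and $w_N\in\Gamma_\eta$ depending on $g$.
\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{lem3} with $\alpha=\eta$ and with $\eta':=\eta/(2+\|\widehat u\|_1)$ in place of $\eta$. By \eqref{eq:equi} we can choose $k$ so that $m_k\ge M$, the spectrum of $u$ lies in $[0,m_k)$, $p_k$ exceeds the degree of $P$, and the set $E:=\{t_k\in\Omega(P)\}$ has measure greater than $1-\eta$. Define $W$ by \eqref{eq:W}. Then $\|\widehat W\|_q\le\eta'\|\widehat u\|_1<\eta$. Put $w:=P(t_k)$ and $w_N:=\eta'+R_nP(t_k)$, with $n$ from \eqref{eq:rev}. Then $|S_NW-uw_N|\le\eta'(1+\|\widehat u\|_1)<\eta$.
\end{proof}

\begin{lemma}\label{lem5}
Let $\sup p_k=\infty$, let $u$ be a Vilenkin polynomial, and let $\eta\in(0,1)$, $q>2$, $M\ge1$. There is a Vilenkin polynomial $W$ with spectrum in $[M,\infty)$ such that
\[
\|\widehat W\|_q<\eta,\qquad\mu\{W\ne u\}\le\eta,\qquad|S_NW|\le5|u|/\eta+\eta\quad\text{on $\G$ for all }N.
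\]
\end{lemma}

\begin{proof}
For $p\ge2/\eta$ put $b:=\lfloor\eta p/2\rfloor\ge\eta p/4$ and
\[
h_p(x):=pb^{-2}\,\#\{(y,z)\colon0\le y,z<b,\ y-z\equiv x\ (\mathrm{mod}\ p)\}=\sum_{l=0}^{p-1}\lambda_{p,l}\,e(lx/p).
\]
Here $\lambda_{p,l}=|b^{-1}\sum_{0\le y<b}e(ly/p)|^2\in[0,1]$, $\lambda_{p,0}=1$, and $\sum_l\lambda_{p,l}=h_p(0)\le4/\eta$. The function $h_p$ is nonzero at no more than $\eta p$ points of $\mathbb{Z}_p$.

Let $u$ be constant on the cells of rank $k_0$. Take $k\ge k_0$ so large that
\[
m_k\ge M,\qquad\|u\|_\infty m_{k_0}/m_k<\eta,\qquad4\eta^{-1}\|u\|_\infty^qm_k^{2-q}<\eta^q.
\]
Let $\Delta_1,\dots,\Delta_{m_k}$ be the cells of rank $k$, and fix $y^j\in\Delta_j$. Choose indices $k\le k_1<k_2<\dots$ with $p_{k_j}\ge2/\eta$, and put
\[
W(g):=\sum_{j=1}^{m_k}u(y^j)\mathbf{1}_{\Delta_j}(g)\bigl(1-h_{p_{k_j}}(g_{k_j})\bigr)=-\sum_{j=1}^{m_k}\sum_{l=1}^{p_{k_j}-1}u(y^j)\lambda_{p_{k_j},l}\,\mathbf{1}_{\Delta_j}(g)\,r_{k_j}^l(g).
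\]
Then $\mu\{W\ne u\}\le\eta$. The summands of the double sum have spectra in disjoint intervals contained in $[m_k,\infty)$. By \eqref{eq:ind}, each $\mathbf{1}_{\Delta_j}$ has $m_k$ coefficients of modulus $1/m_k$. Thus $\|\widehat W\|_q^q\le4\eta^{-1}\|u\|_\infty^qm_k^{2-q}<\eta^q$.

A partial sum of $W$ consists of some complete summands and at most one incomplete summand. The complete ones contribute at most $4|u(g)|/\eta$, because $g$ lies in only one $\Delta_j$. The incomplete one has modulus at most $|u(y^j)|\,|D_n(g-y^j)|/m_k$ for some $j$ and some $n\le m_k$. This is at most $|u(g)|$ if $g$ and $y^j$ lie in the same cell of rank $k_0$. Otherwise it is less than $\eta$ by \eqref{eq:ind}.
\end{proof}

If the sector in Lemma \ref{lem3} is widened to a half-plane, the size of the tails can also be controlled.

\begin{lemma}\label{lem6}
For every $\eps\in(0,1)$ there is an analytic polynomial $P$ for which the open set of points $t$ satisfying
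\begin{equation}\label{eq:half}
\Re P(t)>\frac34,\qquad\Re R_nP(t)>-\frac12,\quad|R_nP(t)|<\frac C\eps\quad\text{for all }n\ge1
\end{equation}
has measure greater than $1-\eps$.
\end{lemma}

\begin{proof}
We identify $t$ with $z=e(t)$. By the Rudin--Shapiro theorem \cite{Rudin} there is a sequence of signs with $|\sum_{l=1}^n\pm z^l|\le5\sqrt n$ for $|z|=1$ and all $n$. Hence there are analytic polynomials $\theta$ with $\|\widehat\theta\|_2=1/10$, with all partial sums bounded by $1/2$, and with $\|\widehat\theta\|_\infty$ as small as we please. Since $\sqrt{1+x}\le1+x/2-x^2/16$ for $|x|\le1/2$, they satisfy
\begin{equation}\label{eq:sqrt}
\int_\T\sqrt{1+\Re\theta}\,dt\le1-\frac1{3200}.
\end{equation}

We construct polynomials $F_j$ in $z$ such that $F_j(0)=1$ and $h_j:=\Re F_j>0$ on $\T$, starting with $F_0=1$. Suppose that $F_{j-1}$ has been defined and has degree $d$. Choose $\rho_{j-1}\in(0,1)$, larger than the radii chosen earlier, so that $|F_{j-1}(\rho_{j-1}z)-F_{j-1}(z)|\le1$ on $\T$. Choose $\theta$ as above with $\|\widehat\theta\|_\infty\|\widehat h_{j-1}\|_1\le1/4$, and for $N>2d$ put
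\[
F_j(z):=F_{j-1}(z)+h_{j-1}(z)\,\theta(z^N),\qquad|z|=1.
\]
The added term has spectrum in the disjoint segments $[lN-d,lN+d]$, $l\ge1$, which lie to the right of $d$. So $F_j$ is a polynomial in $z$, $F_j(0)=1$, and $h_j=h_{j-1}(1+\Re\theta(z^N))>0$. We take $N$ so large that
\[
|F_j-F_{j-1}|\le2^{-j}\quad\text{for }|z|\le\rho_{j-1},\qquad\int_\T\sqrt{h_j}\,dt\le(1-10^{-4})\int_\T\sqrt{h_{j-1}}\,dt.
\]
The first condition can be met because the sum of the moduli of the added coefficients does not depend on $N$. The second can be met by \eqref{eq:sqrt}, because $\int f_1(t)f_2(Nt)\,dt\to\int f_1\int f_2$ for continuous $f_1,f_2$ on $\T$.

Fix $m$ with $|\{h_m\ge1/4\}|<\eps/2$, and put $F:=F_m$, $P:=1-F$, $F^*(z):=\sup_{\rho<1}|F(\rho z)|$. By construction, $|F_j|\le F^*+2$ on $\T$ for $j\le m$. We have $R_nP=\sigma_n-F$, where $\sigma_n$ is the sum of the terms of $F$ of degree less than $n$. For a suitable $j\le m$, the sum $\sigma_n$ is made up of $F_{j-1}$, the product of $h_{j-1}$ with a partial sum of $\theta(z^N)$, and a remainder of modulus at most $1/4$. Thus $|\sigma_n-F_{j-1}|\le h_{j-1}/2+1/4$, and so
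\begin{equation}\label{eq:katz}
\Re P=1-h_m,\qquad\Re R_nP\ge-\tfrac14-h_m,\qquad|R_nP|\le3F^*+4.
\end{equation}

Finally, let $\lambda>0$ and $\Psi:=F/(F+\lambda)$. Since $\Re F>0$ in the closed disc, $\Re(1/\Psi)\ge1$ there, that is, $|\Psi|^2\le\Re\Psi$. Hence $\int_\T|\Psi|^2\,dt\le\Psi(0)<1/\lambda$. Also $|\Psi|>1/2$ wherever $|F|>\lambda$. The radial maximal inequality in $H^2$ now gives $|\{F^*>\lambda\}|\le C/\lambda$. Taking for $\lambda$ a sufficiently large absolute multiple of $1/\eps$, we obtain the lemma from \eqref{eq:katz}.
\end{proof}

The last lemma takes the place of the regularity of the martingale. What matters is that the error is linear in $\eps$ and that the constant does not depend on $p$.

\begin{lemma}\label{lem7}
There is an absolute constant $C_0$ with the following property. Let $p\ge2$, $B>0$, and
\[
T_j(x):=\sum_{l<j}a_l\,e(lx/p),\qquad j=1,\dots,p,\qquad\Re a_0\ge0.
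\]
Let $E\subset\mathbb{Z}_p$, $\#E=(1-\eps)p$, and suppose that
\[
\Re T_p(x)\ge0,\qquad\max_{1\le j\le p}|\Im T_j(x)|\le B\qquad\text{for }x\in E.
\]
Then there is a set $F\subset E$ such that
\begin{equation}\label{eq:main}
\#F\ge(1-C_0\eps)p,\qquad\frac1p\sum_{x\in F}\Re T_p(x)\le\Re a_0+C_0B\eps.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may take $B=1$. We may also assume that $\eps$ is less than a small absolute constant, since otherwise $F=\emptyset$ will do for large $C_0$. We regard $E$ as a $p$-periodic subset of $\mathbb{Z}$. Abel's inequality will be used in the following form: if all partial sums of a finite sum $\sum z_l$ have modulus at most $1$, then $|\sum\lambda_lz_l|\le\max|\lambda_l|+\sum|\lambda_{l+1}-\lambda_l|$.

1) \emph{Passage to the real line.} For $0<l<p/2$ put
\[
\xi_l:=\frac{2\pi l}p,\qquad d_l:=a_l+\overline{a_{p-l}},\qquad b_l:=d_l\,\frac{\xi_l}2\cot\frac{\xi_l}2,
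\]
and consider the entire function
\[
Z(z):=\Re a_0+\sum_{0<l<p/2}b_le^{i\xi_lz}.
\]
For integer $x$,
\[
\Re T_p(x)=\Re a_0+\Re\sum_{0<l<p/2}d_le^{i\xi_lx}+(-1)^x\Re a_{p/2},
\]
where the last term is absent for odd $p$. Since $\frac\xi2\cot\frac\xi2\int_x^{x+1}e^{i\xi t}\,dt=\frac12(e^{i\xi x}+e^{i\xi(x+1)})$, we get
\begin{equation}\label{eq:trap}
\int_x^{x+1}\Re Z(t)\,dt=\frac{\Re T_p(x)+\Re T_p(x+1)}2.
\end{equation}
For $x\in E$ and $n<p/2$,
\[
\Bigl|\Im\sum_{l=1}^nd_le^{i\xi_lx}\Bigr|=\bigl|\Im(T_{n+1}-T_1-T_p+T_{p-n})(x)\bigr|\le4.
\]
The identity $e^{i\tau\xi}\sin\xi=\sin((1-\tau)\xi)+e^{i\xi}\sin\tau\xi$ gives, for $0\le\tau\le1$,
\[
b_le^{i\xi_l(x+\tau)}=\lambda_{1-\tau}(\xi_l)\,d_le^{i\xi_lx}+\lambda_\tau(\xi_l)\,d_le^{i\xi_l(x+1)},\qquad\lambda_\tau(\xi):=\frac{\xi\sin\tau\xi}{4\sin^2(\xi/2)}.
\]
The real function $\lambda_\tau(\xi)$ is smooth in $(\tau,\xi)\in[0,1]\times[0,\pi]$. Let $X_0$ be the union of the segments $[x,x+1]$ with $x,x+1\in E$. By Abel's inequality,
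\begin{equation}\label{eq:im}
\Bigl|\Im\sum_{l=1}^nb_le^{i\xi_lt}\Bigr|\le C,\qquad t\in X_0,\quad n<p/2.
\end{equation}

2) \emph{Points of density.} By a unit segment we mean $[x,x+1]$ with $x\in\mathbb{Z}$. Let $X$ be a $p$-periodic union of unit segments. Denote by $X'$ the union of those unit segments $I$ for which $|J\setminus X|\le|J|/8$ for every segment $J\subset\mathbb{R}$ meeting $I$. Then $X'\subset X$.

If the condition fails for $I$ and $J$, then $I$ lies in a segment in which $\mathbb{R}\setminus X$ has density greater than $1/16$. Indeed, we can take $I\cup J$ if $|J|\ge1$, and $I$ together with its two neighbours if $|J|<1$. By the weak-type inequality for the Hardy--Littlewood maximal function, $|[0,p]\setminus X'|\le C|[0,p]\setminus X|$. Put $X_1:=X_0'$ and $X_2:=X_1'$. As $|[0,p]\setminus X_0|\le2\eps p$, we have
\begin{equation}\label{eq:def}
X_2\subset X_1\subset X_0,\qquad|[0,p]\setminus X_2|\le C\eps p.
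\end{equation}
In particular, $X_2\ne\emptyset$.

3) \emph{Estimates in angles.} Let $t\in X_1$ and $\omega>0$. By the definition of $X_1$ there is $h\in[1/(2\omega),1/\omega]$ with $t+h\in X_0$. Put $z_l:=b_le^{i\xi_lt}$. For $\omega<\xi_l\le2\omega$ we have $\xi_lh\in[1/2,2]$ and
\[
\Re z_l=\frac{\Im(z_le^{i\xi_lh})}{\sin\xi_lh}-\cot(\xi_lh)\,\Im z_l.
\]
Apply \eqref{eq:im} at the points $t$ and $t+h$. Abel's inequality shows that all partial sums of $\sum_{\omega<\xi_l\le2\omega}z_l$ have modulus at most $C$. We use Abel's inequality once more, with the factors $i\xi_le^{i\xi_lw}$, and sum over $\omega=\pi/2,\pi/4,\dots$. This gives
\[
|Z'(t+w)|\le C\sum_\omega\omega(1+\omega|w|)e^{-\omega\Im w},\qquad\Im w\ge0.
\]
The right-hand side is at most $C$ for $w=0$. It is at most $C/y$ for $w=s+iy$, $y>0$, $|s|\le100y$. Hence
\begin{equation}\label{eq:osc}
|Z(t+s+iy)-Z(t+iy)|\le C,\qquad t\in X_1,\quad|s|\le100y.
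\end{equation}
Moreover, $|\Im Z(t+iy)|\le C$ for $y\ge0$, by \eqref{eq:im} and the monotonicity of $e^{-\xi y}$. On each unit segment of $X_1$ the mean of $\Re Z$ is nonnegative by \eqref{eq:trap}, and $|Z'|\le C$ there.

Put $\phi_\nu(s):=\operatorname{dist}(s,X_\nu)/100$ for $\nu=1,2$, so that $\phi_1\le\phi_2$. We have shown that
\begin{equation}\label{eq:C1}
\Re Z\ge-C_1\ \text{ on }X_1,\qquad|\Im Z(s+iy)|\le C_1\ \text{ for }y\ge\phi_1(s).
\end{equation}
Let $\gamma_\nu$ be the polygonal line $z=s+i\phi_\nu(s)$, $s\in\mathbb{R}$.

4) \emph{A lower bound on $\gamma_2$.} Let $t\in X_2$ and $y>0$. The function $\Psi:=\exp(Z/(2C_1))$ is entire and bounded in the upper half-plane, and the point $t+iy$ lies above $\gamma_1$. By the residue theorem,
\[
\Psi(t+iy)=\frac1\pi\int_{\mathbb{R}}\Psi(z)\,\frac y{(z-t)^2+y^2}\,\bigl(1+i\phi_1'(s)\bigr)\,ds,\qquad z=s+i\phi_1(s).
\]
The arguments of the three factors in the integrand have moduli at most $1/2$, $1/50$ and $1/100$, respectively. This follows from \eqref{eq:C1}, from $\phi_1(s)\le|s-t|/100$, and from $|\phi_1'|\le1/100$. So the real part of the integrand is everywhere at least half its modulus.

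Keep only the points $s\in X_1\cap[t,t+y]$. They form a set of measure at least $7y/8$, on which $|\Psi|\ge e^{-1/2}$ and the second factor is at least $1/(2y)$. Therefore $|\Psi(t+iy)|$ is bounded below by a positive absolute constant, that is, $\Re Z(t+iy)\ge-C$.

For $s\notin X_2$, apply this bound and \eqref{eq:osc} with $y=\phi_2(s)$ and with $t$ a point of $X_2$ nearest to $s$. Together with \eqref{eq:C1}, this gives
\begin{equation}\label{eq:g2}
\Re Z\ge-C,\qquad|\Im Z|\le C\qquad\text{on }\gamma_2.
\end{equation}

5) \emph{Integration over a period.} The function $Z-\Re a_0$ has a $p$-periodic primitive, so the integral of $Z\,dz$ over one period of $\gamma_2$ equals $p\Re a_0$. Taking real parts, we find
\[
\int_0^p\bigl(\Re Z(z)-\phi_2'(s)\Im Z(z)\bigr)\,ds=p\Re a_0,\qquad z=s+i\phi_2(s).
\]
Inside $X_2$ we have $\phi_2=\phi_2'=0$. Outside $X_2$ the integrand is at least $-C$, by \eqref{eq:g2}. In view of \eqref{eq:def},
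\[
\int_{X_2\cap[0,p]}\Re Z(s)\,ds\le p\Re a_0+C\eps p.
\]
Let $F$ be the set of $x\in\mathbb{Z}_p$ with $[x-1,x+1]\subset X_2$. Then $F\subset E$ and $p-\#F\le C\eps p$. All integer points of $X_2$ lie in $E$, where $\Re T_p\ge0$. So, by \eqref{eq:trap}, the last integral is at least $\sum_{x\in F}\Re T_p(x)$. This proves \eqref{eq:main}.
\end{proof}

\section{Main results}\label{s3}

\subsection{On the representation of functions with infinite values}\label{s31}

The following theorem shows that Theorems A and B have no analogue for convergence in $\overline{\mathbb{C}}$ when the generating sequence is unbounded.

\begin{theorem}\label{th1}
Let $\sup p_k=\infty$. For every measurable function $f\colon\G\to\overline{\mathbb{C}}$ there is a series \eqref{eq:series} such that
\[
\lim_{N\to\infty}S_N(g)=f(g)\quad\text{for almost all }g\in\G,\qquad\sum_{n=0}^\infty|c_n|^q<\infty\quad\text{for all }q>2.
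\]
In particular, there is a Vilenkin series converging to $+\infty$ almost everywhere.
\end{theorem}

\begin{proof}
We construct two series and add them term by term. Each has the form $\sum_{s\ge1}W_s$. The polynomials $W_s$ are chosen successively from Lemma \ref{lem4} or Lemma \ref{lem5}, with $\eta=2^{-s}$ and $q=2+1/s$, so that the spectrum of $W_s$ lies in $[M_s,M_{s+1})$, where $M_1<M_2<\cdots$. For fixed $q>2$ we have $\|\widehat W_s\|_q<2^{-s}$ for large $s$, so the coefficients belong to $\ell^q$. The partial sums are
\begin{equation}\label{eq:blocks}
S_N=W_1+\dots+W_{s-1}+S_NW_s,\qquad M_s\le N\le M_{s+1}.
\end{equation}

1) \emph{Infinite values.} Let $A$ be the set where $f$ is infinite. Put $v(g):=\zeta$ if $f(g)=\zeta\cdot\infty$, and $v:=0$ outside $A$. Take Vilenkin polynomials $v_s$ converging to $v$ almost everywhere. Put $u_s:=v_s/|v_s|$ where $|v_s|>1/2$, and $u_s:=0$ elsewhere. Then the $u_s$ are Vilenkin polynomials, $|u_s|\in\{0,1\}$, and $u_s\to v$ almost everywhere.

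Let $W_s$ and $E_s$ be given by Lemma \ref{lem4} for $u=u_s$. By the Borel--Cantelli lemma, almost every $g$ lies in $E_s$ for all large $s$. Fix such a point at which $u_s(g)\to v(g)$.

If $g\notin A$, then for large $s$ we have $u_s(g)=0$, so $W_s(g)=0$ and $|S_NW_s(g)|<2^{-s}$. By \eqref{eq:blocks}, the series converges at $g$ to a finite sum, which we denote by $f^*(g)$.

Let $f(g)=\zeta\cdot\infty$, and fix $\alpha\in(0,1]$. Since $\overline\zeta u_s(g)\to1$, there is $s_0$ such that for $s\ge s_0$
\[
g\in E_s,\qquad|u_s(g)|=1,\qquad\overline\zeta u_s(g)\,\Gamma_{2^{-s}}\subset\Gamma_\alpha.
\]
For these $s$ the number $\overline\zeta W_s(g)$ lies in $\Gamma_\alpha$ and has modulus at least $1$, so its real part is at least $1/2$. Also, $\overline\zeta S_NW_s(g)$ is within $2^{-s}$ of a point of $\Gamma_\alpha$. By \eqref{eq:blocks},
\[
\overline\zeta S_N(g)=z_N+O(1),\qquad z_N\in\Gamma_\alpha,\qquad\Re z_N\ge(s-s_0)/2.
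\]
Thus the real part of $\overline\zeta S_N(g)$ tends to $+\infty$, and
\[
\limsup_{N\to\infty}\frac{|\Im(\overline\zeta S_N(g))|}{\Re(\overline\zeta S_N(g))}\le\alpha.
\]
As $\alpha$ is arbitrary, $S_N(g)\to\zeta\cdot\infty$.

2) \emph{Finite values.} Put $f_1:=f-f^*$ outside $A$ and $f_1:=0$ on $A$. This function is measurable and finite almost everywhere. Given $f_s$, choose a Vilenkin polynomial $u_s$ with $\mu\{|f_s-u_s|>4^{-s}\}<2^{-s}$. Take $W_s$ from Lemma \ref{lem5} for $u=u_s$, and put $f_{s+1}:=f_s-W_s$.

At almost every point we have $|f_s-u_s|\le4^{-s}$ and $W_s=u_s$ for all large $s$. Hence, for large $s$,
\[
|f_{s+1}|\le4^{-s},\qquad|u_s|\le5\cdot4^{-s},\qquad\sup_N|S_NW_s|\le26\cdot2^{-s}.
\]
By \eqref{eq:blocks}, the second series converges to $f_1$ almost everywhere.

The sum of the two series has the required properties, and the proof is complete.
\end{proof}

Combining Theorem \ref{th1} with Theorem C, we obtain a criterion.

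\begin{cor}\label{cor1}
For a Vilenkin system the following conditions are equivalent.

{\rm 1)} The generating sequence is unbounded.

{\rm 2)} Every measurable function $f\colon\G\to[-\infty,+\infty]$ is the sum of an almost everywhere convergent series \eqref{eq:series}.

{\rm 3)} Some series \eqref{eq:series} converges to $+\infty$ almost everywhere.

{\rm 4)} For some series \eqref{eq:series}, $\Re S_N\to+\infty$ on a set of positive measure.
\end{cor}

\begin{remark}
For $f\equiv+\infty$ the exponent $q=2$ is impossible in Theorem \ref{th1}, since a subsequence of the partial sums would then have a finite limit almost everywhere. Convergence at every point of $\G$ is also impossible. Indeed, by \eqref{eq:cell} each cell of rank $k$ contains a cell of rank $k+1$ on which $\Re S_{m_{k+1}}\le\Re S_{m_k}$, and nested cells have a common point.
\end{remark}

\subsection{On the imaginary parts of the partial sums}\label{s32}

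The next theorem extends Theorem C to all generating sequences under a condition on the imaginary parts. This condition is vacuous for real Walsh series, so the Walsh case of Theorem B is included.

\begin{theorem}\label{th2}
Let $(p_k)$ be arbitrary, and let $\varphi\colon[0,\infty)\to[1,\infty)$ be a nondecreasing function such that
\begin{equation}\label{eq:osg}
\int_0^\infty\frac{dt}{\varphi(t)}=\infty.
\end{equation}
Then, for any series \eqref{eq:series}, the sequence $\Re S_{m_k}$ has a finite limit at almost every point at which $\inf_k\Re S_{m_k}>-\infty$ and \eqref{eq:phi} holds.
\end{theorem}

\begin{proof}
For a positive integer $M$ put $f_k:=M+\Re S_{m_k}$ and
\[
A_M:=\{g\colon f_k(g)\ge0,\ \ |\Im S_{jm_k}(g)|\le M\varphi(f_k(g))\text{ for all }k\ge0,\ 1\le j\le p_k\}.
\]
Since $M+x\ge|x|$ for $x\ge-M/2$, every point described in the theorem belongs to some $A_M$. So it suffices to fix $M$ and show that $f_k$ has a finite limit almost everywhere on $A_M$.

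Call a cell \emph{marked} if it meets $A_M$. Let $\Delta$ be a marked cell of rank $k$. Its subcells of rank $k+1$ are labelled by $g_k\in\mathbb{Z}_{p_k}$. Let $E_\Delta$ be the set of labels of the marked subcells, and write $\#E_\Delta=(1-\eps_\Delta)p_k$. Define $\eps_k(g):=\eps_\Delta$ on each marked cell $\Delta$ of rank $k$, and $\eps_k:=0$ elsewhere. The unmarked cells whose parents are marked are pairwise disjoint, so
\begin{equation}\label{eq:sum}
\int_\G\sum_{k\ge0}\eps_k\,d\mu\le1.
\end{equation}

The sums \eqref{eq:cell} are constant on the subcells of $\Delta$. Thus Lemma \ref{lem7} applies to $T_j=M+S_{jm_k}$, with $E=E_\Delta$ and with $B$ equal to the value of $M\varphi(f_k)$ on $\Delta$. Let $F_\Delta\subset E_\Delta$ be the resulting set. Let $Y_k$ be the union, over all marked cells $\Delta$ of rank $k$, of the subcells whose labels are not in $F_\Delta$. By \eqref{eq:main} and \eqref{eq:sum},
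\begin{equation}\label{eq:Y}
\sum_{k\ge0}\mu(Y_k)\le C_0.
\end{equation}

Fix $n$. Let $G_n$ be the union of the marked cells of rank $n$, and put $G_{k+1}:=G_k\setminus Y_k$ for $k\ge n$. By induction, $G_k$ is a union of marked cells of rank $k$; in particular, $f_k\ge0$ on $G_k$. Denote by $\mathbb{E}_k$ averaging over the cells of rank $k$. By \eqref{eq:main},
\begin{equation}\label{eq:super}
\mathbb{E}_k\bigl(f_{k+1}\mathbf{1}_{G_{k+1}}\bigr)\le f_k+C_0M\varphi(f_k)\,\eps_k\qquad\text{on }G_k.
\end{equation}
Put $\Phi(x):=\int_0^xdt/\varphi(t)$ and $\chi_k:=\Phi(f_k\mathbf{1}_{G_k})\ge0$. Since $\varphi$ is nondecreasing,
\[
\Phi(b)\le\Phi(a)+\frac{b-a}{\varphi(a)},\qquad a,b\ge0.
\]
Together with \eqref{eq:super}, this gives $\mathbb{E}_k\chi_{k+1}\le\chi_k+C_0M\eps_k$ on $G_k$. Outside $G_k$ the same inequality holds because $\chi_k=\chi_{k+1}=0$ there.

Hence the sequence $\chi_k-C_0M\sum_{j<k}\eps_j$, $k\ge n$, is a supermartingale. By \eqref{eq:sum} it is bounded below by an integrable function. By Doob's convergence theorem \cite[Ch.~VII]{Doob} it has a finite limit almost everywhere, and therefore so does $\chi_k$.

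By \eqref{eq:osg}, $\Phi$ is a homeomorphism of $[0,\infty)$ onto itself. Thus $f_k$ has a finite limit almost everywhere on
\[
\bigcap_{k\ge n}G_k\supset A_M\setminus\bigcup_{k\ge n}Y_k.
\]
Letting $n\to\infty$ and using \eqref{eq:Y}, we complete the proof.
\end{proof}

Take $\varphi\equiv1$ and apply Theorem \ref{th2} to the series and to its negative. This answers Luzin's question in its second form.

\begin{cor}\label{cor2}
For any Vilenkin system and any series \eqref{eq:series}, at almost every point where $\sup_N|\Im S_N|<\infty$ either $\Re S_{m_k}$ has a finite limit, or
\[
\liminf_{k\to\infty}\Re S_{m_k}=-\infty,\qquad\limsup_{k\to\infty}\Re S_{m_k}=+\infty.
\]
In particular, the set where $\Re S_N\to+\infty$ and $\Im S_N=O(1)$ has measure zero.
\end{cor}

\begin{remark}
The same argument proves Theorem C. Let $p_k\le p$ for all $k$. Take $\varphi\equiv1$ and omit the condition on the imaginary parts from the definition of $A_M$. Put $F_\Delta:=\mathbb{Z}_{p_k}$ if $\eps_\Delta=0$, and $F_\Delta:=\emptyset$ otherwise. In the latter case $\eps_\Delta\ge1/p$, so \eqref{eq:main} holds with $p$ in place of $C_0$.
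\end{remark}

\subsection{Sharpness of the integral condition}\label{s33}

The following theorem is a converse of Theorem \ref{th2}. It holds for the full sequence of partial sums.

\begin{theorem}\label{th3}
Let $\sup p_k=\infty$, and let $\varphi\colon[0,\infty)\to[1,\infty)$ be a nondecreasing function with $\int_0^\infty dt/\varphi(t)<\infty$. Then there is a series \eqref{eq:series} for which $\Re S_N\to+\infty$ and \eqref{eq:phi} holds almost everywhere.
\end{theorem}

\begin{proof}
Since $\varphi$ is monotone, $\sum_j2^j/\varphi(2^j)<\infty$. Put
\[
\eps_s:=\sum_{j\ge s}2^{(s-j)/2}\frac{2^j}{\varphi(2^j)},\qquad s\ge1.
\]
Then $\sum_s\eps_s<\infty$. For $j\le s$ we have $\eps_j\ge2^{(j+s)/2}/\varphi(2^s)$, and hence
\begin{equation}\label{eq:geom}
\sum_{j=1}^s\frac{2^j}{\eps_j}\le\varphi(2^s)\sum_{j=1}^s2^{(j-s)/2}\le4\varphi(2^s).
\end{equation}
Fix $s_0$ such that $\eps_s<1$ for $s\ge s_0$. For these $s$ take the polynomial $P_s$ from Lemma \ref{lem6} with $\eps=\eps_s$, and let $\Omega_s$ be the corresponding set \eqref{eq:half}. Using \eqref{eq:equi}, choose increasing indices $k_s$ so that $p_{k_s}$ exceeds the degree of $P_s$ and $\mu\{t_{k_s}\in\Omega_s\}>1-\eps_s$. Consider the Vilenkin series
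\[
\sum_{s\ge s_0}2^{s+1}P_s(t_{k_s}).
\]
By Sec.~\ref{ss:rev}, for $m_{k_s}\le N\le m_{k_{s+1}}$ there is an $n$ such that
\[
S_N=\sum_{s_0\le j<s}2^{j+1}P_j(t_{k_j})+2^{s+1}R_nP_s(t_{k_s}).
\]

Almost every $g$ satisfies $t_{k_s}(g)\in\Omega_s$ for all large $s$. At such a point the real part of the sum over $j$ is at least $\frac32\cdot2^s-O(1)$. By \eqref{eq:half} and \eqref{eq:geom},
\[
\Re S_N\ge2^{s-1}-O(1),\qquad|\Im S_N|=O\bigl(\varphi(2^s)\bigr),\qquad m_{k_s}\le N\le m_{k_{s+1}}.
\]
The first estimate gives $\Re S_N\to+\infty$. For large $s$ and $k_s\le k<k_{s+1}$ we also have $\Re S_{m_k}\ge2^s$, since for $N=m_k$ the tail $R_nP_s$ is either $0$ or $P_s$. So the second estimate gives \eqref{eq:phi}, and the proof is complete.
\end{proof}

\begin{remark}
Condition \eqref{eq:phi} compares the imaginary parts inside a block with the real part at the beginning of that block. One can instead compare $\Im S_N$ with $\Re S_N$ itself. By Theorem \ref{th1} and Corollary \ref{cor2}, for unbounded $(p_k)$ the relation $\Re S_N\to+\infty$ on a set of positive measure is compatible with $\Im S_N=o(\Re S_N)$ and incompatible with $\Im S_N=O(1)$. We do not know the exact threshold between these two conditions.
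\end{remark}

\end{document}
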